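# A short proof of the dissipativity criteria for shift-invariant homogeneous classes of random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hashorva's theorem on universal maps says that, for a shift-invariant homogeneous class of random fields, several conditions define the same event. They include integrability, decay at infinity, summability on a lattice, finiteness of weighted sojourn times, and the existence of a first maximum or a first exceedance. We give a short, self-contained proof. Every condition is compared with the summability of the suprema over lattice cells, using one counting argument. The moment assumption on the sojourn exponent turns out to be unnecessary.

## 1. Introduction

The main theorem of Hashorva's paper [1] is Theorem 6.3, on universal maps. It is restated in Section 2.

### Previous results

Dombry and Kabluchko [2] treated spectral functions of locally bounded stationary max-stable fields. They showed that integrability, decay at infinity and integrability of local suprema are equivalent. Their proof uses the Hopf decomposition, the mixed moving maximum representation theorem, and Roy's comparison of a flow with its lattice skeleton [3].

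For discrete index sets, criteria in terms of tail processes and anchoring maps were developed by Janßen [4], Planinić and Soulier [5], Dombry, Hashorva and Soulier [6], Basrak and Planinić [7], and Planinić [8]. Soulier [9] treated càdlàg processes on $\mathbb R$. Last [10] developed a Palm calculus approach on groups.

The only proof I know of the complete statement is the one in [1]. It uses:

- an extension of the invariance identity to integral functionals;
- random-shift representations and a conditioning lemma for tail fields;
- identities for expected suprema and weighted sojourn times;
- a formula for extremal indices, and their convergence under refinement of the lattice.

The later paper [11] proves the positivity assertions under weaker regularity assumptions. For the equivalence between integrability and finite sojourn time, it refers back to [1].

### What is new

The contribution is the proof, which uses none of the results above. Its tools are Fubini's theorem and the first Borel–Cantelli lemma.

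The counting argument in it is classical. It is the mass-transport principle, or the wandering-set computation of ergodic theory [12, §1.1]. It is used for discrete tail fields in [5, 7, 8] and [1, Lemma 6.2]. Three choices make it sufficient for the whole theorem.

1. We transport the *suprema over lattice cells* to a lattice point. This leads directly from a condition on the lattice to the strongest condition in continuous space, so no representation theorem or extremal index is needed.
2. The lattice point may be chosen by *any* equivariant rule. Every nonzero convergent series of nonnegative terms provides such a rule, namely the position of its first largest term. All weights are therefore handled at once.
3. We write integrals as averages of sums over lattice cosets. Invariance is then needed only for functions of countably many coordinates, so no extension theorem is needed.

As a by-product, the theorem holds for every real $\tau$, without the moment Condition 5.1 of [1]. We also show that hypothesis (6.1) of [1], taken for the first-maximum map, is necessary for the last two equalities of the theorem. Contrary to a remark in [1], it is not automatic.

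Section 3 contains the entire proof. Section 4 contains complements that the proof does not use.

## 2. The theorem

### Setting

Let $T$ be $\mathbb R^l$ or a subgroup of $\mathbb Z^l$. Let $\lambda$ be Lebesgue or counting measure accordingly, and put $T_0=T\cap\mathbb Q^l$. Write $\theta_hf=f(\cdot+h)$, which is $B^{-h}f$ in [1]. Path spaces carry the product $\sigma$-field, and $0\cdot\infty=0$.

Fix $\alpha>0$ and a measurable map $\kappa:(\mathbb R^d)^T\to[0,\infty]$ with $\kappa(cf)=c^\alpha\kappa(f)$ for $c>0$. The *profile* of a random field $Z$ is
$$X(t)=\kappa(\theta_tZ),\qquad t\in T.$$

A homogeneous class in the sense of [1] consists of fields on complete probability spaces whose profiles satisfy the following.

- **(A1)** $X$ is jointly measurable, stochastically continuous, and separable with separant $T_0$.
- **(A2)** $\sup_{T_0}X>0$ a.s., $\mathbb EX(0)>0$, and $\mathbb E\sup_{C\cap T_0}X<\infty$ for every bounded $C\subset T$.

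In particular $X$ is a.s. locally bounded. Any two members $Z,Z'$, with profiles $X,X'$, are required to satisfy
$$
\mathbb E\big[X(h)F(Z/X(h)^{1/\alpha})\big]
=\mathbb E\big[X'(h)F(Z'/X'(h)^{1/\alpha})\big] \tag{1}
$$
for all $h\in T$ and all measurable $F\ge0$. The class is *shift-invariant* if it has a member all of whose translates are members.

Let $Z$ be **any** member of a shift-invariant class, normalised so that $\mathbb EX(0)=1$. Put $d\widehat{\mathbb P}=X(0)\,d\mathbb P$, and adjoin an independent variable $R$ with $\widehat{\mathbb P}(R>r)=r^{-\alpha}$ for $r\ge1$. Under $\widehat{\mathbb P}$, the spectral tail field is $\Theta=Z/X(0)^{1/\alpha}$ and the tail field is $Y=R\Theta$. Their profiles are
$$\xi=X/X(0),\qquad \eta=R^\alpha\xi .$$

Let $L\subset T$ be an infinite lattice of full rank. Thus there is a bounded Borel set $Q\subset T$ whose translates $j+Q$, $j\in L$, partition $T$. Fix a translation-invariant total order on $L$. For $A\subset L$, let $\min A$ be the least element of $A$, or $\infty$ if there is none.

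For a nonnegative path $x$, a real number $\tau$ and a nonempty bounded set $K\subset T$, define
$$
S(x)=\int_Tx\,d\lambda,\qquad
S_L(x)=\sum_{j\in L}x(j),\qquad
S^K(x)=\int_T\sup_{t\in K}x(t-s)\,\lambda(ds),
$$
$$
B_{T,\tau}(x)=\int_{\{x>1\}}x^\tau\,d\lambda,\qquad
B_{L,\tau}(x)=\sum_{j\in L:\,x(j)>1}x(j)^\tau,
$$
$$
I_1(x)=\min\{j\in L:x(j)=\sup\nolimits_Lx\},\qquad
I_2(x)=\min\{j\in L:x(j)>1\}.
$$
We write $x\to0$ if $x(t)\to0$ as $|t|\to\infty$ in $T$.

### Statement

**Theorem.** *Let $\tau\in\mathbb R$ and let $K\subset T$ be nonempty and bounded.*

**(a)** *$S(X)>0$ holds $\mathbb P$-a.s. Both $S(\xi)>0$ and $B_{T,\tau}(\eta)>0$ hold $\widehat{\mathbb P}$-a.s.*

**(b)** *The following eight conditions are $\widehat{\mathbb P}$-a.s. equivalent:*
$$S(\xi)<\infty,\qquad \xi\to0,\qquad S^K(\xi)<\infty,\qquad S_L(\eta)<\infty,$$
$$B_{L,\tau}(\eta)<\infty,\qquad B_{T,\tau}(\eta)<\infty,\qquad I_1(\eta)\in L,\qquad I_2(\eta)\in L.$$

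**(c)** *Of the five conditions*
$$S(X)<\infty,\quad X\to0,\quad S^K(X)<\infty,\quad I_1(X)\in L,\quad S_L(X)<\infty,$$
*the first three are $\mathbb P$-a.s. equivalent. All five are a.s. equivalent on $\{S_L(X)>0\}$.*

**(d)** *Suppose that hypothesis (6.1) of [1] holds for $I_1$, that is,*
$$\mathbb P\big(S_L(X)<\infty\big)=\mathbb P\big(S_L(X)<\infty,\ I_1(X)\in L\big). \tag{2}$$
*Then all five conditions in (c) are a.s. equivalent, for every member of the class.*

These are all the conclusions of [1, Theorem 6.3]. Two conventions deserve a comment.

In [1], suprema run over points of $T_0$. A compact set there corresponds to our $K$ after intersection with $T_0$, and this intersection must of course be nonempty. For uncountable $K$, one may read $S^K$ as an upper integral, since we use only pointwise bounds on its integrand.

Also, [1] sets $I_2=\infty$ on certain additional paths with infinitely many exceedances. This changes nothing. The proof shows that a.s. either $\eta$ has finitely many exceedances on $L$, or $I_2(\eta)=\infty$ already.

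## 3. Proof

### 3.1. Invariance

Let $G:[0,\infty]^T\to[0,\infty]$ be measurable and 1-homogeneous, meaning $G(cx)=cG(x)$ for $c>0$. We claim that, for any other member's profile $X'$ and any $h\in T$,
$$\mathbb EG(X')=\mathbb EG(X)=\mathbb EG(\theta_hX). \tag{3}$$

Enumerate $T_0$ as $q_1,q_2,\dots$ and put
$$A_n=\{x:x(q_1)=\dots=x(q_{n-1})=0<x(q_n)\}.$$
Apply (1) with $h=q_n$, taking $F(f)$ to be the value of $G\mathbf 1_{A_n}$ at the profile of $f$. By homogeneity,
$$\mathbb E[G(X);X\in A_n]=\mathbb E[G(X');X'\in A_n].$$
Summing over $n$ and using (A2) gives the first equality in (3).

Now let $X^*$ be the profile of a member whose translates are members. The first equality, applied to $G\circ\theta_h$ and then to $G$, gives $\mathbb EG(\theta_hX)=\mathbb EG(\theta_hX^*)=\mathbb EG(X)$. This proves (3).

Let $\mu=\mathbb P\otimes\mathrm{Leb}$ on $\Omega\times(0,\infty)$, and call the second coordinate $v$. For a measurable set $A$ of paths, the map $x\mapsto\mathrm{Leb}\{v>0:x/v\in A\}$ is measurable and 1-homogeneous. Hence (3) gives
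$$\mu(\theta_hX/v\in A)=\mu(X/v\in A). \tag{4}$$

Finally, $\eta=X/V$ with $V=X(0)R^{-\alpha}$, and $R^{-\alpha}$ is uniform on $(0,1)$. Therefore
$$\text{the }\widehat{\mathbb P}\text{-law of }(\omega,V)\text{ is the restriction of }\mu\text{ to }\{v<X(0)\}. \tag{5}$$
So it suffices to prove statements about $\eta$ for $X/v$, $\mu$-a.e. on $\{v<X(0)\}$.

### 3.2. Positivity

Fix $q\in T_0$ and a rational $c>0$, and consider the event
$$H=\big\{X(q)>c,\ \lambda\{t:X(t)>c\}=0\big\}.$$
By Fubini's theorem, for $\lambda$-a.e. $t$ we have $X(t)\le c$ a.s. on $H$. Choose such points $t_n\to q$, with $t_n=q$ if $T$ is discrete. Stochastic continuity gives $X(q)\le c$ a.s. on $H$, so $\mathbb P(H)=0$.

There are countably many pairs $(q,c)$. Hence, almost surely,
$$\lambda\{t:X(t)>v\}>0\quad\text{for every }0\le v<\sup\nolimits_{T_0}X.$$
Taking $v=0$ and $v=V$ proves (a).

### 3.3. Summable cell suprema imply every condition

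Let $C\supset Q$ be an open ball of $T$ centred at $0$. Define
$$m(x)=\sup\{x(t):t\in C\cap(T_0+L)\},$$
$$M_j=m(\theta_jX),\qquad W=\sum_{j\in L}M_j,\qquad D=\{W<\infty\}.$$
The map $m$ is measurable and 1-homogeneous. The countable set $T_0+L$ is $L$-invariant and contains $T_0$. So, by separability, almost surely $M_j=\sup_{j+C}X$ for all $j\in L$. By (A2), $\mathbb EM_0<\infty$, and a.s. the $M_j$ are not all zero.

On $D$, the bound $X\le\sum_jM_j\mathbf 1_{j+C}$ gives
$$S(X)\le S^K(X)\le\lambda(K-C)\,W<\infty.$$
Also $S_L(X)\le W<\infty$, because $X(j)\le M_j$.

Still on $D$, for every $v>0$ the set $\{X>v\}$ is covered by the finitely many sets $j+C$ with $M_j>v$. This has three consequences.

- We have $X\to0$. Hence $I_1(X)\in L$ whenever $S_L(X)>0$.
- Both $B_{T,\tau}(X/v)$ and $B_{L,\tau}(X/v)$ are finite, because $1<X/v\le W/v$ on the bounded set $\{X>v\}$.
- If $v<X(0)$, then $L\cap\{X>v\}$ is finite and nonempty, so $I_2(X/v)\in L$.

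Thus all conditions in (b) and (c) hold on $D$, with the proviso $S_L(X)>0$ for $I_1$. This proviso holds $\widehat{\mathbb P}$-a.s., since $X(0)>0$.

### 3.4. An anchor forces summability

Call a measurable map $J:[0,\infty]^T\to L\cup\{\infty\}$ an *anchor* if
$$J(\theta_jx)=J(x)-j\qquad(j\in L),$$
where $\infty-j=\infty$. Nothing else is required. The maps $I_1$ and $I_2$ are anchors.

More generally, every measurable $a:[0,\infty]^T\to[0,\infty]$ defines an anchor
$$J_a(x)=\min\Big\{j\in L:\ a(\theta_jx)=\sup_{k\in L}a(\theta_kx)\Big\}.$$
If the numbers $a(\theta_jx)$ tend to $0$ as $|j|\to\infty$ and are not all zero, then their set of maximisers is finite and nonempty. In that case $J_a(x)\in L$.

**Lemma.**

1. *If $J$ is an anchor with $J(cx)=J(x)$ for all $c>0$, then $W<\infty$ a.s. on $\{J(X)\in L\}$.*
2. *$W<\infty$ a.s. on $\{M_j\to0\}$.*
3. *If $J$ is any anchor, then $W<\infty$ $\mu$-a.e. on $\{J(X/v)\in L\}$.*

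*Proof.* (1) Fix $i\in L$. Apply (3) with $h=j$ to $G(x)=m(x)\mathbf 1\{J(x)=i-j\}$, and sum over $j\in L$:
$$
\mathbb E[W;J(X)=i]=\sum_j\mathbb E[M_j;J(X)=i]
=\sum_j\mathbb E[M_0;J(X)=i-j]\le\mathbb EM_0<\infty .
$$

(2) Apply part 1 to the anchor $J_m$.

(3) Fix $i\in L$ and $n\ge1$. The same computation, with (4) in place of (3), gives
$$
\begin{aligned}
\sum_j\mu\big(M_j>v/n,\ J(X/v)=i\big)
&=\sum_j\mu\big(M_0>v/n,\ J(X/v)=i-j\big)\\
&\le\mu(M_0>v/n)=n\,\mathbb EM_0<\infty .
\end{aligned}
$$
The first Borel–Cantelli lemma holds for any measure. Since $i$ and $n$ are arbitrary, it shows that $M_j\to0$ $\mu$-a.e. on $\{J(X/v)\in L\}$. Now apply part 2. ∎

### 3.5. The conditions fail outside $D$

**Anchors and decay.** By parts 1 and 3 of the Lemma, $I_1(X)=I_1(X/v)=\infty$ and $I_2(X/v)=\infty$ almost everywhere on $D^c$. Since $X\to0$ implies $M_j\to0$, part 2 shows that $X\not\to0$ a.s. on $D^c$.

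**Sums.** Let $\varphi:[0,\infty]\to[0,\infty]$ be Borel. For $u\in T$, put
$$\Sigma_u=\sum_{j\in L}\varphi\big(X(u+j)/v\big).$$
If $0<\Sigma_u<\infty$, then the terms tend to $0$ and are not all zero. Hence $J_a(X/v)\in L$ for $a(x)=\varphi(x(u))$. Part 3 of the Lemma therefore gives, for each fixed $u$,
$$\Sigma_u\in\{0,\infty\}\qquad\mu\text{-a.e. on }D^c. \tag{6}$$

**Integrals.** The sum $\Sigma_u$ is jointly measurable in $(\omega,v,u)$. By Fubini's theorem, for $\mu$-a.e. $(\omega,v)$ with $\omega\notin D$, we have $\Sigma_u\in\{0,\infty\}$ for $\lambda$-a.e. $u\in Q$. Consequently
$$\int_T\varphi(X/v)\,d\lambda=\int_Q\Sigma_u\,\lambda(du)\in\{0,\infty\}\qquad\mu\text{-a.e. on }D^c. \tag{7}$$

**Conclusion.** We use (6) at $u=0$, together with (7), for two choices of $\varphi$.

First take $\varphi(y)=y$. Almost surely on $D^c$, both $S_L(X)$ and $S(X)$ lie in $\{0,\infty\}$. By (a), $S^K(X)\ge S(X)=\infty$ there. Also $S_L(X)=\infty$ there whenever $S_L(X)>0$, and in particular whenever $X(0)>0$.

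Next take $\varphi(y)=y^\tau$ for $1<y<\infty$, and $\varphi(y)=0$ otherwise. By (5), both $B_{L,\tau}(\eta)$ and $B_{T,\tau}(\eta)$ lie in $\{0,\infty\}$, $\widehat{\mathbb P}$-a.s. on $D^c$. The first is positive because $\eta(0)>1$, and the second is positive by (a). So both are infinite.

Since $\xi$ and $\eta$ are positive multiples of $X$, these facts and Section 3.3 prove (b) and (c).

For (d), note that on $\{S_L(X)=0\}$ every point of $L$ is a maximiser. A nontrivial ordered group has no least element, so $I_1(X)=\infty$ there. Hence (2) forces $S_L(X)>0$ a.s. Applying (3) to
$$G(x)=\mathbf 1\{S_L(x)=0\}\sup\nolimits_{T_0}x$$
gives the same for every other member. Now (d) follows from (c). ∎

## 4. Complements

### 4.1. Hypothesis (2) cannot be weakened

The a.s. equivalence of $I_1(X)\in L$ and $S_L(X)<\infty$ itself implies (2). So part (d) covers every case in which its conclusion is true.

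It is remarked in [1] that (2) and $S_L(X)>0$ always hold. This is not so. Take $T=\mathbb R$, $L=\mathbb Z$, $d=\alpha=1$, $\kappa(f)=|f(0)|$, and
$$Z(t)=\pi\max\{\cos 2\pi(t+U),0\},$$
with $U$ uniform on $[0,1]$. This field is bounded, continuous and stationary, so it generates a shift-invariant class. We always have $S(X)=\infty$. But with probability $1/2$ the field vanishes on $\mathbb Z$, and then $S_L(X)=0$ and $I_1(X)=\infty$.

Part (c) is the statement that holds without (2).

### 4.2. Tail fields given by axioms

In [1, Definition 5.6], tail fields are also defined without reference to a class. The assertions about $\xi$ and $\eta$ hold for these fields too. We include the standard reduction, which uses the random-shift construction of [6, 9], so that nothing has to be quoted.

Let $\eta$ be the profile of such a field, and put $\xi=\eta/\eta(0)$. Let $N$ be an independent $T_0$-valued variable with mass function $p>0$, and write $\|x\|=\sum_{r\in T_0}p(r)x(r)$. The axioms give the following.

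- The profile $\eta$ satisfies (A1), and $\eta(0)>1$ a.s.
- The field $X=\theta_{-N}\xi/\|\theta_{-N}\xi\|$ has integrable suprema over bounded subsets of $T_0$.
- For measurable scale-invariant $\Gamma\ge0$, $h\in T$ and $z>0$,
$$z\,\mathbb E[\Gamma(\eta);\eta(h)>z]=\mathbb E[\Gamma(\theta_{-h}\eta);z\eta(-h)>1].$$

Taking $h=0$ and $z\ge1$ shows that $\eta(0)$ is standard Pareto and independent of $\xi$. Integrating it out gives
$$\mathbb E[\Gamma(\xi)\min(z,\xi(h))]=\mathbb E[\Gamma(\theta_{-h}\xi)\min(1,z\xi(-h))].$$
Letting $z\to\infty$, we obtain
$$\mathbb E[\xi(h)\Gamma(\xi)]=\mathbb E[\Gamma(\theta_{-h}\xi);\xi(-h)>0]. \tag{8}$$

In particular $\mathbb E\xi(t)\le1$, so $\|\theta_h\xi\|<\infty$ a.s. for each $h$. Stochastic continuity and $\xi(0)=1$ give $\|\theta_h\xi\|>0$ a.s.

Apply (8) at $h-n$ to the map $x\mapsto x(0)\Gamma(\theta_{-n}x)/\|\theta_{-n}x\|$, set to $0$ when the denominator is $0$ or $\infty$. Summing with weights $p(n)$ gives
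$$
\mathbb E[X(h)\Gamma(X)]
=\sum_{n\in T_0}p(n)\,\mathbb E\frac{\xi(n-h)\,\Gamma(\theta_{-h}\xi)}{\|\theta_{-h}\xi\|}
=\mathbb E\,\Gamma(\theta_{-h}\xi).
$$
It follows that $\mathbb E[(\theta_kX)(h)\,\Gamma(\theta_kX)]$ does not depend on $k$. The partition argument of Section 3.1 then yields $\mathbb EG(\theta_kX)=\mathbb EG(X)$ for all measurable 1-homogeneous $G\ge0$. The field $X$ also satisfies (A1) and (A2). These are the only properties used to prove (a) and (b).

On the event $\{N=0\}$ we have $X(0)>0$ and $X/X(0)=\xi$. This event has positive probability and is independent of $\eta$. Taking $R^\alpha=\eta(0)$, we conclude that (a) and (b) hold for the given $\xi$ and $\eta$.
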